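\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Automorphisms of dynatomic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\geq 2$. We determine the automorphism groups of all but finitely many of the periodic and preperiodic dynatomic curves of the family $z^d+c$, and we show that there are no unexpected isomorphisms between these curves. In particular, for $z^2+c$ and all large $n$, the automorphism group of $X_1(n)$ is cyclic of order $n$. This is a dynamical counterpart of the theorems of Ogg and Kenku--Momose on classical modular curves. As an application, we find the fields of moduli of the preperiodic curves.
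\end{abstract}

\maketitle

\section{Introduction}

A basic question about a family of moduli curves is whether its members have any symmetries besides those coming from the moduli problem. For the classical modular curves of level $\Gamma_0(N)$ and genus at least $2$, work of Ogg \cite{Ogg77}, Kenku--Momose \cite{KM88}, Elkies \cite{Elk90} and Harrison \cite{Har11} shows that this happens only for $N\in\{37,63,108\}$. We refer to \cite{DLM26} for recent results on more general modular curves. Here we answer the same question, up to finitely many exceptions, for the curves that parametrize periodic and preperiodic points of the polynomials $f_c(z)=z^d+c$.

Throughout, $d\geq 2$ is fixed and curves are defined over $\C$. We write $f_c^a$ for the $a$-th iterate of $f_c$, and we let
\[ \Phi_n(z,c)=\prod_{r\mid n}\bigl(f_c^r(z)-z\bigr)^{\mu(n/r)}\in\Z[z,c] \]
be the $n$-th dynatomic polynomial.

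\begin{definition}
For $n\geq1$, $m\geq 2$ and $\zeta\in\mu_d\setminus\{1\}$, consider the affine plane curves
\[ Y_1(n):\ \Phi_n(z,c)=0, \qquad Y_1(m,n)^\zeta:\ \Phi_n\bigl(\zeta^{-1}f_c^{m-1}(z),c\bigr)=0. \]
A \textbf{dynatomic curve} is one of their smooth projective models $X_1(n)$ and $X_1(m,n)^\zeta$. Its \textbf{cusps} are the poles of $c$.
\end{definition}

At a general point of $Y_1(n)$, the point $z$ has exact period $n$. At a general point of $Y_1(m,n)^\zeta$, it enters a cycle of length $n$ after exactly $m$ steps. We leave out $m=1$, because the resulting curves are copies of $Y_1(n)$; see \cite[\S 2]{DP20}.

\begin{definition}
The group of \textbf{dynamical automorphisms} of a dynatomic curve is generated by the scalings $(z,c)\mapsto(\lambda z,\lambda c)$ with $\lambda\in\mu_{d-1}$, together with
\begin{itemize}
\item the map $\sigma\colon(z,c)\mapsto(f_c(z),c)$, in the case of $X_1(n)$;
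\item the maps $(z,c)\mapsto(\theta z,c)$ with $\theta\in\mu_d$, in the case of $X_1(m,n)^\zeta$.
\end{itemize}
\end{definition}

The genera of the periodic curves were computed by Morton \cite{Mor96}, and those of the preperiodic curves by Gao \cite{Gao16}. Doyle--Poonen \cite{DP20} proved that the gonality tends to infinity along any sequence of distinct dynatomic curves. A survey can be found in \cite[\S 9]{BDI19}.

Automorphisms that are not dynamical do occur. For $d=2$, the curve $X_1(n)$ is rational when $n\leq 3$. Morton \cite{Mor98} showed that $X_1(4)$ is the classical modular curve of level $\Gamma_1(16)$, which has genus $2$ and a non-abelian automorphism group. To our knowledge, the automorphism groups have not been determined for any infinite family of dynatomic curves.

Two existing methods come close to this problem, but neither applies. The arguments for modular curves rely on Hecke operators. No analogue of these is known for dynatomic curves, and for $d=2$ and $n\in\{5,6\}$ the Jacobian of $X_1(n)/\langle\sigma\rangle$ has endomorphism ring $\Z$ \cite{FPS97,Sto08}. On the other hand, dynatomic curves lie on complete intersections, and Ciliberto--Lazarsfeld \cite{CL84} proved that the hyperplane series is unique on a smooth complete intersection of degree greater than $4$ in $\P^3$. Our curves lie in projective spaces of unbounded dimension (see \cite{DLP26} on this difficulty), and they are usually proper components of singular complete intersections.

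Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $d\geq2$. For all but finitely many dynatomic curves $X$, the following statements hold.
\begin{enumerate}
\item Every automorphism of $X$ is dynamical. That is,
\[ \Aut(X)\cong\begin{cases}\Z/n\Z\times\mu_{d-1}&\text{if }X=X_1(n),\\ \mu_d\times\mu_{d-1}&\text{if }X=X_1(m,n)^\zeta.\end{cases} \]
\item No other dynatomic curve is isomorphic to $X$.
\end{enumerate}
\end{theorem}

We do not determine the finite list of exceptions, and the theorem does not cover the quotients $X_0(n)=X_1(n)/\langle\sigma\rangle$. See Remark \ref{rmk:limits} for the reasons.

In \S\ref{sec:background} we recall that the cusps of $X$ fill almost all of a finite set which is a product of many copies of $\mu_d$. After preparing the necessary tools in \S\ref{sec:filtrations} and \S\ref{sec:orbits}, we prove Theorem \ref{thm:main} in \S\ref{sec:proof}. The argument has three steps.
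\begin{itemize}
\item If the degree of a line bundle on $X$ is at most the number of cusps, then its sections satisfy many linear relations on the subsets of cusps obtained by varying a bounded number of factors $\mu_d$.
\item Points with long orbits satisfy almost no short linear relations. It follows that an isomorphism between dynatomic curves sends almost all cusps to cusps.
\item A function with at most simple poles at the cusps, and with few other poles, is essentially a linear combination of iterates of $z$. This reduces the theorem to a computation with linear substitutions.
\end{itemize}

In \S\ref{sec:moduli} we apply Theorem \ref{thm:main} to show that, with finitely many exceptions, the field of moduli of $X_1(m,n)^\zeta$ is $\Q(\zeta)$.

\section{Some background on dynatomic curves}\label{sec:background}

We use the following theorem. The periodic case is due to Douady--Hubbard, Bousch, Lau--Schleicher and Morton, and is proved for all $d$ in \cite{GO14}. The preperiodic case is due to Gao.

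\begin{theorem}[\cite{GO14,Gao16}]
The curves $Y_1(n)$ and $Y_1(m,n)^\zeta$ are smooth and irreducible.
\end{theorem}

Let $X$ be a dynatomic curve, let $P$ be its set of cusps and let $Y=X\setminus P$. We put $h=0$ and $\zeta=1$ if $X=X_1(n)$, and $h=m-1$ if $X=X_1(m,n)^\zeta$. For $a\geq0$, let $z_a$ be the function $f_c^a(z)$. In both cases, $Y$ is the inverse image of $Y_1(n)$ under the map
\[ \phi\colon\A^2\to\A^2,\qquad (z,c)\mapsto(\zeta^{-1}z_h,c), \]
which is finite and flat of degree $d^h$. If $h=0$, then $\C(X)=\C(z_a,c)$ for every $a$. If $h\geq1$, then $\C(z_1,c)$ is fixed by $\mu_d$, so it is a proper subfield of $\C(X)$.

\subsection{A complete intersection model}\label{sec:model}

Let $M=h+n-1$. The functions $z_0,\dots,z_M$ embed the plane curve $z_{M+1}=\zeta^{-1}z_h$ in $\A^{M+1}$. Its image is the affine part of the scheme $C\subseteq\P^{M+1}$ defined by
\[ z_a^d-t^{d-1}z_{a+1}=z_0^d-t^{d-1}z_1\qquad(1\leq a\leq M), \]
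where $z_{M+1}$ stands for $\zeta^{-1}z_h$. The hyperplane $t=0$ meets $C$ in the $d^M$ reduced points given by $z_0^d=\dots=z_M^d$. Hence $C$ is a reduced complete intersection curve, and it is smooth at infinity. At each point at infinity, every $z_a$ has a simple pole and $c=z_1-z_0^d$ has a pole of order $d$.

We have $C=X\cup Z$, where the affine part of $Z$ is the inverse image under $\phi$ of the union of the curves $Y_1(r)$ with $r\mid n$ and $r<n$.

\begin{lemma}\label{lem:Z}
The curve $Z$ has at most $d^{h+n/2}$ points at infinity, and the scheme $X\cap Z$ has length at most $2nd^{h+n/2}$.
\end{lemma}

\begin{proof}
Both quantities are multiplied by $d^h$ under pullback by $\phi$, so we may assume that $h=0$. The function $c$ has degree at most $d^r$ on $X_1(r)$, so this curve has at most $d^{r-1}$ cusps. Summing over $r\leq n/2$ gives the first bound.

Let $r$ be a proper divisor of $n$, and let $\Lambda=(f_c^r)'(z)=d^r(z_0\cdots z_{r-1})^{d-1}$. The polynomial $\Phi_n$ divides $(z_n-z_0)/(z_r-z_0)$, whose restriction to $Y_1(r)$ is $1+\Lambda+\dots+\Lambda^{n/r-1}$. This function has a pole of order $(n-r)(d-1)$ at each cusp of $X_1(r)$, so it has at most $nd^r$ zeros. Summing over $r$ gives the second bound.
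\end{proof}

\subsection{Sequences of dynatomic curves}

We say that a sequence of dynatomic curves is of \textbf{type I} if $n\to\infty$, and of \textbf{type II} if $n$ is constant and $h\to\infty$. Every sequence of distinct dynatomic curves has a subsequence of one of these types. The next definition lets us treat the two together.

\begin{definition}
Let $\Omega_0$ be a non-empty finite set. Let $(R^0_j)_{j\in\Z}$ be an increasing sequence of subspaces of $\C^{\Omega_0}$ with union $\C^{\Omega_0}$, such that $R^0_{-1}=0$, $R^0_0=\C$ and $R^0_iR^0_j\subseteq R^0_{i+j}$. The \textbf{grid} of dimension $N$ over $(\Omega_0,R^0)$ is the set $\Omega=\Omega_0\times\mu_d^N$, together with the subspaces
\[ R_j=\bigoplus_{\alpha}R^0_{j-|\alpha|}\,\eps^\alpha\subseteq\C^\Omega. \]
Here $\eps_0,\dots,\eps_{N-1}$ are the coordinates on $\mu_d^N$, the exponent $\alpha$ runs over $\{0,\dots,d-1\}^N$, and $|\alpha|=\sum_a\alpha_a$.
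\end{definition}

If $\Omega_0$ is a point, then $R_j$ consists of the functions on $\mu_d^N$ given by polynomials of degree at most $j$.

\begin{proposition}\label{prop:setup}
Consider a sequence of type I or II. There is a pair $(\Omega_0,R^0)$ with the following property. Each curve $X$ in the sequence is a component of a reduced projective curve $D$, which contains a grid $\Omega=\Omega_0\times\mu_d^N$ of smooth points meeting every component, and the following hold.
\begin{enumerate}
\item We have $\Omega\cap X=P$. The functions $z_a$ extend to $D$ with polar divisor $\Omega$, and $\eps_a=(z_a/z_N)|_\Omega$ for $a<N$.
\item The image of the map $H^0(D,\OO(j\Omega))\to\C^\Omega$, $g\mapsto(g/z_N^j)|_\Omega$, is $R_j$.
\item We have $H^0(D,\OO(\Omega))=\langle z_0,\dots,z_{N-1}\rangle\oplus U$, where $U$ is a space of polynomial functions of $z_N$ and $c$ which contains the constants and has fixed dimension.
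\item Let $\Delta$ be the length of the intersection of $X$ with the union of the other components of $D$. Then $N\to\infty$, and both $\Delta$ and $|\Omega\setminus P|$ are $o(|\Omega|)$.
\item For fixed $B$, the number of points $(z,c)\in Y$ such that the forward orbit of $z$ under $f_c$ has at most $B$ elements is $o(|\Omega|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In type I, we take $D=C$ and $N=M$, we let $\Omega_0$ be a point, and we put $U=\langle 1,z_N\rangle$. Parts (1)--(3) hold because every section of $\OO_C(j)$ on the complete intersection $C$ comes from a form of degree $j$. Since $|\Omega|=d^{h+n-1}$, part (4) follows from Lemma \ref{lem:Z}. So does (5), because the points in question lie on $Z$ once $n>B$.

In type II, we take $D=X$ and $N=h$. We let $\Omega_0$ be the set of cusps of $X_1(n)$, and we let $R^0_j$ be the image of $H^0(X_1(n),\OO(j\Omega_0))$ under $g\mapsto(g/z^j)|_{\Omega_0}$. By \S\ref{sec:model}, the map $\phi$ and the functions $z_a/z_h$ with $a<h$ identify $P$ with $\Omega_0\times\mu_d^h$. Every regular function on $Y$ can be written uniquely as
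\[ \sum_\alpha z_0^{\alpha_0}\cdots z_{h-1}^{\alpha_{h-1}}\,\phi^*g_\alpha, \]
with $\alpha\in\{0,\dots,d-1\}^h$ and with each $g_\alpha$ regular on $Y_1(n)$. The functions $\eps^\alpha$ are linearly independent on $\mu_d^h$. Therefore this sum has poles of order at most $j$ if and only if each $g_\alpha$ has poles of order at most $j-|\alpha|$. This gives (1)--(3), with $U=\phi^*H^0(X_1(n),\OO(\Omega_0))$, and (4) is clear.

For (5), suppose that $h>B$. At a point in question, both $z_h$ and $\zeta^{-1}z_h$ are periodic, and they have the same image under $f_c$. They are therefore equal, so $z_h=0$ and $f_c^n(0)=0$. This leaves a bounded number of values of $c$, and for each of them a bounded number of values of $z$.
\end{proof}

\section{Filtrations on the set of cusps}\label{sec:filtrations}

\subsection{Weights and Riemann--Roch}

Let $T$ be a finite set. By a filtration of $\C^T$ we mean an increasing sequence $F=(F_j)_{j\in\Z}$ of subspaces, with $F_j=0$ for $j\ll0$ and $F_j=\C^T$ for $j\gg0$. Its \textbf{weight} is
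\begin{equation}\label{eq:weight}
w(F)=\sum_j j\dim(F_j/F_{j-1})=(J+1)|T|-\sum_{j\leq J}\dim F_j\qquad(J\gg0).
\end{equation}
Enlarging the spaces $F_j$ lowers the weight. For $S\subseteq T$, let $F|_S$ be the filtration of $\C^S$ obtained by restricting functions, and let $F^S$ be the one given by the functions in $F_j$ that vanish outside $S$. Then
\begin{equation}\label{eq:additive}
w(F)=w(F^S)+w(F|_{T\setminus S}).
\end{equation}

\begin{definition}
Let $\Omega$ be a grid. Let $\GG$ be a finite set of pairs $(g,j)\in\C^\Omega\times\Z$, one of which has $j=0$ and $g$ nowhere zero. Let $F[\GG]$ be the filtration with $F[\GG]_i=\sum_{(g,j)\in\GG}gR_{i-j}$. The \textbf{excess} of $\GG$ is the non-negative integer
\[ e(\GG)=w(R)-w(F[\GG])=\sum_i\bigl(\dim F[\GG]_i-\dim R_i\bigr). \]
\end{definition}

The excess can be bounded from below by restriction to smaller grids.

\begin{lemma}\label{lem:slice}
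Write $\Omega=A\times A'$ by distributing the factors $\Omega_0,\mu_d,\dots,\mu_d$ between two grids $A$ and $A'$. Then
\[ e(\GG)\geq\sum_{x\in A'}e\bigl(\GG|_{A\times\{x\}}\bigr). \]
\end{lemma}

\begin{proof}
The filtration $R$ is the tensor product of the filtrations $R(A)$ and $R(A')$ of the two grids, so $w(R)=|A'|\,w(R(A))+|A|\,w(R(A'))$. Enumerate $A'$ as $x_1,x_2,\dots$. Let $r_i$ be the least integer such that $R(A')_{r_i}$ contains a function $q_i$ which vanishes at $x_1,\dots,x_{i-1}$ but not at $x_i$. Then $\sum_i r_i=w(R(A'))$ by \eqref{eq:additive}.

Let $F^{(i)}_j$ consist of the restrictions to $A\times\{x_i\}$ of those functions in $F[\GG]_j$ that vanish on $A\times\{x_1,\dots,x_{i-1}\}$. Multiplication by $q_i$ shows that $F^{(i)}_j$ contains $F[\GG|_{A\times\{x_i\}}]_{j-r_i}$. Using \eqref{eq:additive} again, we find that
\[ w(F[\GG])=\sum_i w(F^{(i)})\leq\sum_i w\bigl(F[\GG|_{A\times\{x_i\}}]\bigr)+|A|\,w(R(A')). \]
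Subtracting this from $w(R)$ gives the result.
\end{proof}

The upper bound for the excess is a version of Castelnuovo's method of restricting to a hyperplane section. We use the notation of Proposition \ref{prop:setup}.

\begin{lemma}\label{lem:RR}
Let $L$ be a line bundle on $X$, trivialized on $P$. Let $s_i\in H^0(X,L(j_iP))$ for $0\leq i\leq r$, where $j_0=0$ and $s_0$ vanishes nowhere on $P$. Define $g_i\in\C^\Omega$ to be $s_i/z_N^{j_i}$ on $P$. On $\Omega\setminus P$, put $g_0=1$ and $g_i=0$ for $i>0$. Then $\GG=\{(g_i,j_i)\}$ satisfies
\[ e(\GG)\leq\deg L+\Delta. \]
\end{lemma}

\begin{proof}
Let $D'$ be the union of the components of $D$ other than $X$, and let $\mathcal{L}$ be the sheaf $L\oplus\OO_{D'}$ on $D$. Let $F_j$ be the image of $H^0(D,\mathcal{L}(j\Omega))$ in $\C^\Omega$ under $s\mapsto (s/z_N^j)|_\Omega$. The kernel of this map is $H^0(D,\mathcal{L}((j-1)\Omega))$. As $\Omega$ is ample, $F$ is a filtration, and for large $J$ we have
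\[ \chi(\mathcal{L})+J|\Omega|=h^0(D,\mathcal{L}(J\Omega))=\sum_{j\leq J}\dim F_j. \]
Hence $\chi(\mathcal{L})=|\Omega|-w(F)$ by \eqref{eq:weight}, and in the same way $\chi(\OO_D)=|\Omega|-w(R)$. Since $F$ contains $F[\GG]$, we obtain $e(\GG)\leq\chi(\mathcal{L})-\chi(\OO_D)$. The exact sequence
\[ 0\to\OO_D\to\OO_X\oplus\OO_{D'}\to\OO_{X\cap D'}\to0 \]
shows that the right-hand side equals $\deg L+\Delta$.
\end{proof}

\subsection{Functions of small excess}

In this subsection, $\Omega$ is a grid of any dimension $N$ over a fixed pair $(\Omega_0,R^0)$. For $g\in\C^\Omega$ and $j\geq0$, we write
\[ e_j(g)=e\bigl(\{(1,0),(g,j)\}\bigr). \]
This number depends only on $g$ modulo $R_j$, and it vanishes if and only if $g\in R_j$. Our goal is to show that $g$ is close to $R_j$ when $e_j(g)$ is small.

\begin{lemma}\label{lem:support}
A non-zero element of $R_j$ is non-zero at no fewer than $d^{N-j}$ points.
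\end{lemma}

\begin{proof}
Fix a point of $\Omega_0$ over which the function is not identically zero. We get a polynomial of degree at most $j$ on $\mu_d^N$. Choose a monomial $\eps^\alpha$ of largest degree in it. This monomial involves at most $j$ variables, and its coefficient is unchanged when we assign values to the other variables. So each such assignment extends to a point where the function is non-zero.
\end{proof}

The next lemma is a form of the edge-isoperimetric inequality for products of complete graphs \cite{Lin64}.

\begin{lemma}\label{lem:isoperimetry}
Suppose that $\Omega=\mu_d^N$, and let $T\subseteq\Omega$ be non-empty. Then
\[ w(R|_T)\leq\frac{d-1}{2}\,|T|\log_d|T|\qquad\text{and}\qquad w(R^T)+w(R|_T)=N(d-1)|T|. \]
\end{lemma}

\begin{proof}
We prove the inequality by induction on $N$, the case $N=0$ being trivial. Order $\mu_d=\{\theta_1,\dots,\theta_d\}$ so that the sets $T_i=T\cap\{\eps_0=\theta_i\}$ have non-increasing size, and put $p_i=|T_i|/|T|$. The polynomial $\prod_{l<i}(\eps_0-\theta_l)$ has degree $i-1$. It vanishes on $T_1,\dots,T_{i-1}$ and is a non-zero constant on $T_i$. By \eqref{eq:additive} and induction,
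\begin{align*}
w(R|_T)&\leq\sum_i\bigl(w(R|_{T_i})+(i-1)|T_i|\bigr)\\
&\leq\frac{d-1}{2}\,|T|\log_d|T|+|T|\sum_i\Bigl((i-1)p_i+\frac{d-1}{2}\,p_i\log_dp_i\Bigr).
\end{align*}
The last sum is a convex function of $(p_i)$. A non-increasing probability vector is a convex combination of the uniform distributions on the sets $\{1,\dots,s\}$ with $s\leq d$. At such a distribution the sum equals $\frac12\bigl(s-1-(d-1)\log_ds\bigr)$, which is at most $0$ by concavity of the logarithm.

For the equality, put $N_1=N(d-1)$ and consider the perfect pairing
\[ (g,g')\mapsto\sum_{\eps\in\Omega}g(\eps)g'(\eps)\,\eps_0\cdots\eps_{N-1}. \]
The monomials $\eps^\alpha$ and $\eps^{\alpha'}$ pair non-trivially exactly when $\alpha_a+\alpha'_a=d-1$ for all $a$. Hence $R_i^\perp=R_{N_1-i-1}$, and so $\dim R_i^T=|T|-\dim R_{N_1-i-1}|_T$. The jump of $R^T$ at $i$ therefore equals the jump of $R|_T$ at $N_1-i$.
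\end{proof}

\begin{lemma}\label{lem:local}
If the support $T$ of $g\in\C^\Omega$ has at most $d^{N-j-1}$ points, then $e_j(g)\geq|T|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slice} with $A'=\Omega_0$, we may assume that $\Omega=\mu_d^N$ and that $T\neq\emptyset$. Let $F_i=R_i+gR_{i-j}$. The filtrations $F$ and $R$ have the same restriction to $\Omega\setminus T$. Moreover, $F_i^T$ contains $gR_{i-j}$, which has the same dimension as $R_{i-j}|_T$. By \eqref{eq:additive} and Lemma \ref{lem:isoperimetry},
\begin{align*}
e_j(g)=w(R^T)-w(F^T)&\geq w(R^T)-w(R|_T)-j|T|\\
&\geq\bigl((d-1)(N-\log_d|T|)-j\bigr)|T|\geq|T|.\qedhere
\end{align*}
\end{proof}

We now replace the hypothesis on the support by a hypothesis on the excess. The induction follows the scheme used by Bhattacharyya--Kopparty--Schoenebeck--Sudan--Zuckerman \cite{BKSSZ10} for testing Reed--Muller codes.

\begin{proposition}\label{prop:test}
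For each $j\geq0$ there is an $\eta>0$, independent of $N$, with the following property. If $e_j(g)\leq\eta|\Omega|$, then $g$ agrees with an element of $R_j$ outside a set of at most $e_j(g)$ points.
\end{proposition}

\begin{proof}
Put $\kappa=d^{-j}/|\Omega_0|$. Choose $s\geq1$ and then $\eta>0$ so that
\[ \Bigl(1-\frac1d\Bigr)^s\leq\frac{\kappa}{2d},\qquad \eta<\frac{\kappa}{2ds},\qquad \eta<\frac{1}{d^s|\Omega_0|}. \]
We use induction on $N$. If $N\leq s$, then $e_j(g)<1$, and so $g\in R_j$.

Suppose that $N>s$. By Lemma \ref{lem:slice}, for each $a<s$ there is a $\theta_a\in\mu_d$ such that the slice $H_a=\{\eps_a=\theta_a\}$ satisfies $e_j(g|_{H_a})\leq\eta|H_a|$. By induction, $g|_{H_a}$ agrees with some $g_a\in R_j|_{H_a}$ outside at most $\eta|H_a|$ points. For $a\neq b$, the functions $g_a$ and $g_b$ then differ at no more than $2d\eta|H_a\cap H_b|<\kappa|H_a\cap H_b|$ points of $H_a\cap H_b$. By Lemma \ref{lem:support}, they agree on $H_a\cap H_b$.

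Put $y_a=\eps_a-\theta_a$ for $a<s$, and $y_a=\eps_a$ for $a\geq s$. Then $R_j=\bigoplus_\alpha R^0_{j-|\alpha|}y^\alpha$, and restriction to $H_a$ simply deletes the terms with $\alpha_a>0$. By the preceding paragraph, the coefficient of $y^\alpha$ in $g_a$ is the same for all $a<s$ with $\alpha_a=0$. Using these coefficients, and the coefficient $0$ when there is no such $a$, we obtain $\tilde g\in R_j$ with $\tilde g|_{H_a}=g_a$ for all $a<s$. The support of $g-\tilde g$ has at most
\[ \bigl((1-1/d)^s+s\eta\bigr)|\Omega|\leq\frac{\kappa}{d}\,|\Omega|=d^{N-j-1} \]
points. By Lemma \ref{lem:local}, it has at most $e_j(g-\tilde g)=e_j(g)$ points.
\end{proof}

\subsection{Rational functions with few poles}

We return to the setting of Proposition \ref{prop:setup}. By Lemma \ref{lem:support} and Proposition \ref{prop:setup}(4), for all but finitely many curves in the sequence,
\begin{equation}\label{eq:inject}
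\text{the only element of $R_d$ that vanishes on $P$ is $0$.}
\end{equation}
We assume this from now on. Looking at leading terms, we see that no non-zero polynomial of degree less than $d$ in $z_0,\dots,z_N$ vanishes on $X$. We also see that the space
\[ V=\langle z_0,\dots,z_{N-1}\rangle\oplus U \]
injects into $\C(X)$.

\begin{proposition}\label{prop:linear}
There is a $\delta>0$ such that the following hold for all but finitely many curves $X$ in the sequence.
\begin{enumerate}
\item Every non-constant function on $X$ has degree greater than $3\delta|\Omega|$.
\item Let $E$ be an effective divisor on $Y$ with $\deg E\leq\delta|\Omega|$. Then
\[ H^0(X,\OO(P+E))=V. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\eta\leq1/4$ so that Proposition \ref{prop:test} holds for both $j=0$ and $j=1$, and let $\delta=\eta/4$. We may assume that $\Delta$ and $|\Omega\setminus P|$ are at most $\delta|\Omega|$.

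(1) Suppose that $\psi$ is non-constant of degree at most $3\delta|\Omega|$. After a M\"obius transformation, its polar divisor $E$ is disjoint from $P$. Let $g$ be $\psi|_P$, extended by zero. Lemma \ref{lem:RR}, applied to the sections $1$ and $\psi$ of $\OO(E)$, gives $e_0(g)\leq\eta|\Omega|$. Since $R_0=\C$, Proposition \ref{prop:test} shows that $\psi$ takes a single value at no fewer than $(1-5\delta)|\Omega|$ cusps. This number exceeds the degree of $\psi$, a contradiction.

(2) Let $\psi\in H^0(X,\OO(P+E))$, and let $g$ be $(\psi/z_N)|_P$, extended by zero. Lemma \ref{lem:RR} gives $e_1(g)\leq2\delta|\Omega|$. By Proposition \ref{prop:test} and Proposition \ref{prop:setup}(2), there is a $v\in V$ such that $\psi-v$ has a pole at no more than $2\delta|\Omega|$ cusps. Then $\psi-v$ has degree at most $3\delta|\Omega|$, so it is constant by (1).
\end{proof}

Part (1) recovers the growth of gonality proved over $\C$ in \cite{DP20}. It is analogous to Lazarsfeld's bound \cite[Exercise 4.12]{Laz97} for the gonality of smooth complete intersections.

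\section{Linear relations between orbits}\label{sec:orbits}

In this section we show that a linear relation between infinite orbits forces two of them to be algebraically dependent. The statement is in the spirit of the classification of invariant subvarieties by Medvedev--Scanlon \cite{MS14}, but we need much less than their theorem and give a direct proof.

\begin{proposition}\label{prop:orbits}
Let $x_i=(v_i,c_i)\in\C^2$ for $1\leq i\leq K$, and suppose that each $v_i$ has infinite forward orbit under $f_i=f_{c_i}$. If the $K$ sequences $(f_i^a(v_i))_{a\geq0}$ are linearly dependent, then there are indices $i\neq j$ such that $v_j$ and $c_j$ are algebraic over $\Q(v_i,c_i)$.
\end{proposition}

\begin{proof}
After discarding some indices, we may assume that $\sum_i\lambda_if_i^a(v_i)=0$ for all $a\geq0$, with every $\lambda_i\neq0$. The finite map $f=(f_1,\dots,f_K)$ of $\A^K$ preserves the Zariski closure of the orbit of $(v_1,\dots,v_K)$. It maps the components of maximal dimension of this closure onto components of maximal dimension, so one of them, say $W$, satisfies $f^r(W)=W$ for some $r\geq1$. The variety $W$ contains infinitely many points of the orbit, so none of the coordinates $w_1,\dots,w_K$ is constant on it. Moreover,
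\begin{equation}\label{eq:relation}
\sum_i\lambda_if_i^a(w_i)=0\qquad\text{for all }w\in W\text{ and all }a\geq0.
\end{equation}

We first show that two of the coordinates are algebraically dependent on $W$. Let $G_i(w)=\lim_{a\to\infty}d^{-a}\log^+|f_i^a(w)|$ be the Green function of $f_i$. It is continuous, and $\log^+|f_i^a(w)|=d^aG_i(w)+O(1)$. It is harmonic and non-constant on the connected open set where it is positive.

Since $w_1$ is unbounded on $W(\C)$, the open subset of $W(\C)$ on which $\max_iG_i(w_i)>0$ is non-empty. At each of its points the maximum is attained at least twice, for otherwise one term would dominate \eqref{eq:relation} as $a\to\infty$. Hence there are indices $i\neq j$ such that $G_i(w_i)=G_j(w_j)>0$ on some non-empty open subset of $W(\C)$. If $(w_i,w_j)\colon W\to\A^2$ were dominant, this equality would hold on a non-empty open subset of $\C^2$, which is impossible. So the closure of the image is an irreducible curve $\Gamma$. It is invariant under $(f_i^r,f_j^r)$, and both coordinates are non-constant on it.

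Let $k_0\subset\C$ be the algebraic closure of $\Q(c_i)$. The polynomial $f_i$ has infinitely many periodic points $p$, and they lie in $k_0$. For all but finitely many of them, the fiber of $\Gamma$ over $p$ is finite and non-empty. An iterate of $(f_i,f_j)$ maps this fiber to itself, so the fiber contains a periodic point $(p,p')$. Choose one such point at which $\Gamma$ is smooth and both projections are \'etale, and let $s$ be a multiple of $r$ and of its period. The action on the tangent line of $\Gamma$ shows that
\[ (f_j^s)'(p')=(f_i^s)'(p)\in k_0. \]

Suppose that $c_j\notin k_0$. Choose a non-archimedean absolute value on $\C$ which is trivial on $k_0$ and has $|c_j|>1$. Every point $w$ with $|w|\neq|c_j|^{1/d}$ escapes to infinity under $f_j$, so all periodic points have absolute value $|c_j|^{1/d}$. Then $|(f_j^s)'(p')|>1$, a contradiction.

Thus $c_j\in k_0$. The infinitely many periodic points of $\Gamma$ now lie in $k_0^2$, so $\Gamma$ is defined over $k_0$. Since $\Gamma$ contains $(f_i^a(v_i),f_j^a(v_j))$ for some $a$, the number $v_j$ is algebraic over $\Q(v_i,c_i)$.
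\end{proof}

We need a version for orbits that are long but finite.

\begin{definition}
Let $x,y\in\C^2$. We say that $y$ is \textbf{$B$-algebraic over $x$} if each coordinate of $y$ is a root of a non-zero polynomial $Q(x,T)\in\C[T]$, where $Q\in\Z[X_1,X_2,T]$ has degree at most $B$ and coefficients of absolute value at most $B$.
\end{definition}

The number of points that are $B$-algebraic over a given $x$ is at most a constant $b(B)$.

\begin{corollary}\label{cor:orbits}
For each $K$ there is a $B$ with the following property. Let $x_i=(v_i,c_i)$ be at most $K$ points of $\C^2$. Suppose that the forward orbit of each $v_i$ under $f_{c_i}$ has more than $B$ elements, and that no $x_j$ is $B$-algebraic over an $x_i$ with $i\neq j$. Then the vectors $(f_{c_i}^a(v_i))_{0\leq a\leq B}$ are linearly independent.
\end{corollary}

\begin{proof}
It suffices to treat exactly $K$ points. Let $S_B$ be the set of tuples $(x_1,\dots,x_K,\lambda)$ such that the $x_i$ satisfy the hypotheses and $\lambda\neq0$ is a linear relation between the vectors. The sets $S_B$ form a decreasing sequence of constructible subsets of $\A^{3K}_\Q$. The constructible topology is compact, so if all of these sets are non-empty, then they have a common point. Its residue field embeds in $\C$, and the resulting complex point contradicts Proposition \ref{prop:orbits}.
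\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that the theorem is false. Then there is a sequence of isomorphisms
\[ u\colon X\to X' \]
between dynatomic curves, with the curves $X$ distinct, such that no $u$ is a dynamical automorphism. The gonality of $X$ tends to infinity by Proposition \ref{prop:linear}(1), so each curve occurs only finitely often as $X'$. We use primes for the objects attached to $X'$. After replacing $u$ by $u^{-1}$ where necessary and passing to a subsequence, we may assume that $|P'|\leq|P|$, and that each of the two sequences is of type I or II. We will show that $u$ is a dynamical automorphism for all but finitely many terms, which is a contradiction.

\subsection{Most cusps map to cusps}

\begin{proposition}\label{prop:cusps}
The number of cusps $x\in P$ with $u(x)\notin P'$ is $o(|\Omega|)$.
\end{proposition}

\begin{proof}
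Fix a positive multiple $k$ of $4$, and let $B$ be given by Corollary \ref{cor:orbits} for $K=d^k$. Let $S$ be the set of $x\in P$ such that $u(x)$ is a point of $Y'$ whose orbit has more than $B$ elements. By Proposition \ref{prop:setup}(5) for $X'$, the set $S$ contains all but $o(|\Omega|)$ of the cusps to be counted.

A set $I\subseteq\{0,\dots,N-1\}$ of $k$ elements partitions $\Omega$ into copies of $\mu_d^k$, obtained by varying only the coordinates in $I$. We call these the $I$-faces. There are at most $b(B)|\Omega|$ ordered pairs of distinct points $x,y\in S$ such that $u(y)$ is $B$-algebraic over $u(x)$. If $I$ is chosen uniformly at random, then two given distinct points lie in the same $I$-face with probability at most $k/N$. So we can fix $I$ such that at most $kb(B)|\Omega|/N$ of these pairs lie in a common face. Removing one point from each such pair, we obtain a subset $S_1\subseteq S$ with $|S\setminus S_1|=o(|\Omega|)$.

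Let $L=u^*\OO(P')$, so that $\deg L\leq|\Omega|$. The sections $1,u^*z'_0,\dots,u^*z'_B$ generate $L$, so some linear combination $s_0$ of them vanishes nowhere on $P$. Let $\GG$ be attached to $s_0$ and these sections as in Lemma \ref{lem:RR}, with all $j_i=0$. For all but finitely many terms of the sequence,
\[ e(\GG)\leq\deg L+\Delta\leq2|\Omega|. \]

Let $A$ be an $I$-face. By Corollary \ref{cor:orbits}, the points of $S_1\cap A$ impose independent conditions on our sections. Hence $\dim F[\GG|_A]_j\geq|S_1\cap A|$ for every $j\geq0$. On the other hand, for $j<k/4$ we have $\dim R(A)_j\leq\rho_k|A|$, where $\rho_k$ is the proportion of $\alpha\in\{0,\dots,d-1\}^k$ with $|\alpha|<k/4$. Every term in the sum defining the excess is non-negative, so
\[ e(\GG|_A)\geq\frac k4\bigl(|S_1\cap A|-\rho_k|A|\bigr). \]
Summing over the faces and applying Lemma \ref{lem:slice}, we conclude that
\[ |S_1|\leq\Bigl(\rho_k+\frac8k\Bigr)|\Omega|. \]
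The mean value of $|\alpha|$ is $k(d-1)/2\geq k/2$, so $\rho_k\to0$ as $k\to\infty$ by the law of large numbers. Since $k$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Determination of the isomorphism}

For $a\geq0$, put $\psi_a=u^*z'_a$. This function has polar divisor $u^{-1}(P')$. Since $|P'|\leq|P|$, Proposition \ref{prop:cusps} shows that only $o(|\Omega|)$ points of this divisor lie outside $P$. By Proposition \ref{prop:linear}(2), after discarding finitely many terms of the sequence, we have $\psi_a\in V$ for all $a$. Write
\[ \psi_a=\ell_a+\varphi_a,\qquad \ell_a\in\langle z_0,\dots,z_{N-1}\rangle,\quad\varphi_a\in U. \]
The functions $1,\psi_0,\dots,\psi_{N'-1}$ are linearly independent. Hence the forms $\ell_a$ span a space of dimension at least $N'-\dim U$, which we may assume to be large.

\begin{lemma}\label{lem:monomial}
For each $a\geq0$, either $\psi_a\in U$, or
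\[ \psi_a=\lambda_az_{\pi(a)}+\beta_a \]
with $\pi(a)<N$, $\lambda_a\in\C^\times$ and $\beta_a\in\C$. The number $\lambda=\lambda_a^d$ is the same for all $a$ of the second kind.
\end{lemma}

\begin{proof}
The restriction of $\varphi_a/z_N$ to $\Omega$ is a function $\bar\varphi_a$ on $\Omega_0$. Fix $p\in\Omega_0$, and consider the linear forms
\[ L_a=\ell_a+\bar\varphi_a(p)z_N \]
in the variables $z_0,\dots,z_N$. The function $\psi_a^d-\psi_b^d=\psi_{a+1}-\psi_{b+1}$ has at most simple poles on $P$. By \eqref{eq:inject}, the form $L_a^d-L_b^d$ therefore vanishes on $\mu_d^{N+1}$. In particular, no $L_a$ is zero. The monomials of degree $d$ other than the powers $z_i^d$ are distinct non-trivial characters of $\mu_d^{N+1}$, so $L_a^d-L_b^d$ is a linear combination of the $z_i^d$.

Suppose that $L_a$ and $L_b$ are linearly independent. The partial derivatives of order $d-1$ of $L_a^d-L_b^d$ span $\langle L_a,L_b\rangle$, so this plane is spanned by two of the variables. Given $a$, choose $b$ and $b'$ such that $L_a,L_b,L_{b'}$ are linearly independent. Intersecting the planes $\langle L_a,L_b\rangle$ and $\langle L_a,L_{b'}\rangle$, we see that $L_a$ is a multiple of a single variable.

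If $\ell_a\neq0$, it follows that $\ell_a=\lambda_az_{\pi(a)}$ and that $\bar\varphi_a(p)=0$ for every $p$. Then $\varphi_a$ has no poles and is constant. The last assertion follows from the vanishing of $L_a^d-L_b^d$ on $\mu_d^{N+1}$.
\end{proof}

\begin{lemma}\label{lem:c}
After composing $u$ with a scaling, we have $u^*c'=c$, and $\psi_a=z_b$ for some $a\geq1$ and $b\geq0$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $a<N'$ with $\psi_a\notin U$. By linear independence, $J$ omits at most $\dim U$ of the indices $a<N'$, and $\pi$ is injective on $J$. We may therefore assume that $J$ contains five consecutive integers.

Suppose that $a,a+1\in J$. Using $z_{\pi(a)}^d=z_{\pi(a)+1}-c$, we get
\[ u^*c'=\psi_{a+1}-\psi_a^d=\lambda c+Q_a, \]
where
\[ Q_a=\lambda_{a+1}z_{\pi(a+1)}+\beta_{a+1}-\lambda z_{\pi(a)+1}-\bigl((\lambda_az_{\pi(a)}+\beta_a)^d-\lambda z_{\pi(a)}^d\bigr). \]
Each $Q_a$ is a polynomial of degree less than $d$ in $z_0,\dots,z_N$. These polynomials define the same function on $X$, so they are all equal. There are at least four of them, and a given variable can occur in at most three, because $\pi$ is injective. Hence they are constant.

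The index $\pi(a)$ differs from both $\pi(a+1)$ and $\pi(a)+1$. So the coefficient of $z_{\pi(a)}^{d-1}$ in $Q_a$ is $-d\lambda_a^{d-1}\beta_a$, and thus $\beta_a=0$. The remaining linear terms then give $\lambda_{a+1}=\lambda$.

Now choose $a$ with $a,a+1,a+2\in J$. Then $\beta_a=\beta_{a+1}=0$, so $Q_a=0$. This gives $u^*c'=\lambda c$ and $\psi_{a+1}=\lambda z_{\pi(a+1)}$. Finally, $\lambda^d=\lambda_{a+1}^d=\lambda$, so $\lambda\in\mu_{d-1}$, and we may compose $u$ with the scaling by $\lambda^{-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Normalize $u$ as in Lemma \ref{lem:c}, so that $\lambda=1$.

Suppose first that $X=X_1(n)$. Then $z_b$ and $c$ generate $\C(X)$, so $z'_a$ and $c'$ generate $\C(X')$. As $a\geq1$, this forces $h'=0$. Comparing the periods of $z'_a$ and $z_b$ gives $n'=n$, and hence $X'=X$. The automorphisms $u$ and $\sigma^{b-a}$ agree on the generators $z_a$ and $c$, so they are equal.

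Suppose now that $h\geq1$. The functions $\psi_0$ and $c$ generate $\C(X)$, whereas $U$ and all the $z_i$ with $i\geq1$ lie in the proper subfield $\C(z_1,c)$. By Lemma \ref{lem:monomial}, we must have $\psi_0=\theta z_0+\beta$ with $\theta\in\mu_d$. Then
\[ \psi_1=\psi_0^d+c=z_1+\bigl((\theta z_0+\beta)^d-z_0^d\bigr). \]
Assume that $\beta\neq0$. If $d\geq3$, then $\psi_1$ has poles of order $d-1>1$, which is false. If $d=2$, then $\ell_1=z_1+2\theta\beta z_0$, which contradicts Lemma \ref{lem:monomial}. Hence $\beta=0$, and $u$ is given by $(z,c)\mapsto(\theta z,c)$. This map carries the plane curve $Y$ to itself, so $X'=X$.

In both cases $u$ is a dynamical automorphism, which is the desired contradiction.
\end{proof}

\begin{remark}\label{rmk:limits}
The constant $B$ in Corollary \ref{cor:orbits} comes from a compactness argument, which is why we obtain no explicit bound on the exceptions. To treat $X_0(n)$ in the same way, one would need a version of that corollary for $\sigma$-invariant functions, such as $\sum_{a=0}^{n-1}z_az_{a+j}$. These functions depend on the whole cycle and not on a bounded part of it, and we do not know how to prove such a version.
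\end{remark}

\section{Fields of moduli}\label{sec:moduli}

For fixed $m\geq2$ and $n$, the curve parametrizing points of preperiod $m$ and period $n$ has the $d-1$ components $Y_1(m,n)^\zeta$. The component indexed by $\zeta$ is defined over $\Q(\zeta)$, and one may ask whether it has a model over a smaller field.

\begin{definition}
The \textbf{field of moduli} of a curve $X$ over $\C$ is the fixed field of the group of those $\gamma\in\Aut(\C)$ for which the conjugate curve $X^\gamma$ is isomorphic to $X$.
\end{definition}

\begin{corollary}
Fix $d\geq2$. For all but finitely many pairs $(m,n)$ with $m\geq2$, the $d-1$ curves $X_1(m,n)^\zeta$ are pairwise non-isomorphic, and the field of moduli of $X_1(m,n)^\zeta$ is $\Q(\zeta)$. In particular, this curve has a model over $\Q$ if and only if $\zeta=-1$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:main}(2). The conjugate of $X_1(m,n)^\zeta$ by $\gamma$ is $X_1(m,n)^{\gamma(\zeta)}$, so it is isomorphic to the original curve exactly when $\gamma(\zeta)=\zeta$. The last assertion follows because every field of definition contains the field of moduli.
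\end{proof}

\begin{thebibliography}{BKSSZ10}

\bibitem[BDI+19]{BDI19}
R.~Benedetto, L.~DeMarco, P.~Ingram, R.~Jones, M.~Manes, J.~H.~Silverman and T.~J.~Tucker, \emph{Current trends and open problems in arithmetic dynamics}, arXiv:1806.04980.

\bibitem[BKSSZ10]{BKSSZ10}
A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and D.~Zuckerman, \emph{Optimal testing of Reed--Muller codes}, Proc. 51st IEEE Symposium on Foundations of Computer Science (2010), 488--497.

\bibitem[CL84]{CL84}
C.~Ciliberto and R.~Lazarsfeld, \emph{On the uniqueness of certain linear series on some classes of curves}, Complete intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 198--213.

\bibitem[DLM26]{DLM26}
V.~Dose, G.~M.~Lido and P.~Mercuri, \emph{Automorphisms of general modular curves}, arXiv:2610.08998.

\bibitem[DLP26]{DLP26}
J.~Duque Franco, A.~Liendo and A.~J.~Palomino, \emph{Automorphism groups of rigid complete intersections}, arXiv:2607.12139.

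\bibitem[DP20]{DP20}
J.~R.~Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem[Elk90]{Elk90}
N.~D.~Elkies, \emph{The automorphism group of the modular curve $X_0(63)$}, Compositio Math. \textbf{74} (1990), 203--208.

\bibitem[FPS97]{FPS97}
E.~V.~Flynn, B.~Poonen and E.~F.~Schaefer, \emph{Cycles of quadratic polynomials and rational points on a genus-$2$ curve}, Duke Math. J. \textbf{90} (1997), 435--463.

\bibitem[Gao16]{Gao16}
Y.~Gao, \emph{Preperiodic dynatomic curves for $z\mapsto z^d+c$}, Fund. Math. \textbf{233} (2016), 37--69.

\bibitem[GO14]{GO14}
Y.~Gao and Y.~Ou, \emph{The dynatomic periodic curves for polynomial $z\mapsto z^d+c$ are smooth and irreducible}, Sci. China Math. \textbf{57} (2014), 1175--1192.

\bibitem[Har11]{Har11}
M.~Harrison, \emph{A new automorphism of $X_0(108)$}, arXiv:1108.5595.

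\bibitem[KM88]{KM88}
M.~A.~Kenku and F.~Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. \textbf{65} (1988), 51--80.

\bibitem[Laz97]{Laz97}
R.~Lazarsfeld, \emph{Lectures on linear series}, Complex algebraic geometry (Park City, 1993), IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

\bibitem[Lin64]{Lin64}
J.~H.~Lindsey II, \emph{Assignment of numbers to vertices}, Amer. Math. Monthly \textbf{71} (1964), 508--516.

\bibitem[Mor96]{Mor96}
P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem[Mor98]{Mor98}
P.~Morton, \emph{Arithmetic properties of periodic points of quadratic maps, II}, Acta Arith. \textbf{87} (1998), 89--102.

\bibitem[MS14]{MS14}
A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

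\bibitem[Ogg77]{Ogg77}
A.~P.~Ogg, \emph{\"Uber die Automorphismengruppe von $X_0(N)$}, Math. Ann. \textbf{228} (1977), 279--292.

\bibitem[Sto08]{Sto08}
M.~Stoll, \emph{Rational $6$-cycles under iteration of quadratic polynomials}, LMS J. Comput. Math. \textbf{11} (2008), 367--380.

\end{thebibliography}

\end{document}
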